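\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}\ }

\begin{document}
\title{\bf The structure of large $t$-intersecting families in the range of the complete intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\le t\le k-2$, $n\ge 2k-t+2$ and $j\ge4$. We determine the exact size above which every maximal $t$-intersecting family of $k$-subsets of an $n$-set is a Frankl family, or arises from one by adding sets with more than $j$ common points outside its centre and deleting the members in conflict with them. For $k\ge t+5$, the case $j=k-t-1$ extends the classification theorems of Cao, Lv and Wang and of Wen and Lv to all these $n$, with the best possible bound on the size.

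\medskip
\noindent{\em AMS classification:} 05D05

\noindent{\em Key words:} $t$-intersecting family; complete intersection theorem; Hilton--Milner theorem; Frankl family; shifting
\end{abstract}

\section{Introduction}
Let $t\le k\le n$ be positive integers, and put $s=k-t$. We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. A family $\F\subseteq\binom{[n]}k$ is \emph{$t$-intersecting} if any two of its members share at least $t$ points. It is \emph{trivial} if $t$ points lie in all its members, and \emph{maximal} if no $k$-set can be added to it. Only $n>2k-t$ is of interest. For $0\le i\le s$, we call a $(t+2i)$-subset $Z$ of $[n]$ a \emph{centre of index $i$}. It defines the \emph{Frankl family}
\[
\A(Z)=\Big\{F\in\tbinom{[n]}k : |F\cap Z|\ge t+i\Big\},
\]
a maximal $t$-intersecting family whose size we denote by $f_i$.

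Erd\H os, Ko and Rado \cite{EKR} proved that a $t$-intersecting family has at most $f_0$ members when $n$ is large. By the work of Frankl \cite{F1} and Wilson \cite{W}, this holds for $n\ge(t+1)(s+1)$. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK2} gives the maximum $\max_if_i$ for every $n$. The largest non-trivial families were found by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F2} for large $n$, and by Ahlswede and Khachatrian \cite{AK1} in general.

For $t=1$ the next families are well understood. Han and Kohayakawa \cite{HK} found the third largest maximal family, and Kostochka and Mubayi \cite{KM} listed several more for large $n$. Kupavskii \cite{K1,K2} went much further for all $n>2k$. He gave a sharp bound on the size of a family in which the members avoiding a point of maximum degree have at most $j$ common points.

For $t\ge2$, Cao, Lv and Wang \cite{CLW} classified the maximal non-trivial families of size at least $s\binom{n-t-1}{s-1}-\binom s2\binom{n-t-2}{s-2}$, provided that $n\ge t+\max\{\binom{t+2}2,\frac{s+2}2\}(s+1)^2$. Wen and Lv \cite{WL} obtained the same list for size at least $\binom{n-t}s-\binom{n-k}s$, when $s\ge4$ and $n\ge t+6\max\{(t+2)^2,ks\}$, and asked for a classification of smaller families. In the range where a Frankl family of positive index is the largest, Ellis, Keller and Lifshitz \cite{EKL} proved an approximate structure theorem, for fixed $t$ and $k/n$ bounded away from $0$ and $1/2$.

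Here we prove an exact structure theorem which does not need $n$ to be large and which reaches much smaller families. Its depth is governed by an integer $j\ge 4$. We need three constructions. In each, $Z$ is a centre of index $i$.

\medskip\noindent\textbf{Family I.} For a family $\G$ of $k$-sets meeting $Z$ in exactly $t+i-1$ points, let
\[
\HH(Z,\G)=\G\cup\{F\in\A(Z):|F\cap G|\ge t\text{ for all }G\in\G\}.
\]
This family is $t$-intersecting whenever the sets $G\sd Z$, $G\in\G$, have two common points.

\medskip\noindent\textbf{Family II.} Let $b_i=\min\{j,s-i+1\}$. Take a $(t+i-1)$-subset $S$ of $Z$, and $(s-i+1)$-subsets $V_1,V_2$ of $[n]\setminus Z$ with $|V_1\cap V_2|=b_i$. Let $\K_i=\HH(Z,\G)$, where $\G=\{S\cup V_1,S\cup V_2\}$. If $i=0$ we put into $\G$ these sets for all choices of $S$, and if $i=s$ for all choices of the singleton $V_1=V_2$. With $\varepsilon_i=|\G|$, the size of $\K_i$ is
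\[
\kappa_i=f_i-w_i+\varepsilon_i,\qquad
w_i=\binom{t+i-1}i\left(2\binom{n-k-i-1}{s-i}-\binom{n-2k+t+b_i-2}{s-i}\right).
\]
Put $\Theta_j=\max_{0\le i\le s}\kappa_i$.

\medskip\noindent\textbf{Family III.} For $Y\subseteq[n]$, let $\LL(Z,Y)=\HH(Z,\G)$, where $\G$ consists of all $k$-sets $G$ with $|G\cap Z|=t+i-1$ and $Y\subseteq G\sd Z$.

\medskip
For $t=1$, the family $\K_0$ is Kupavskii's extremal family. Family III with $Y\cap Z=\emptyset$ appears in \cite{EKL}. Our main result is the following.

\begin{thm}\label{main}
Let $2\le t\le k-2$, $n\ge2k-t+2$ and $j\ge4$. If $\F\subseteq\binom{[n]}k$ is a maximal $t$-intersecting family with $|\F|>\Theta_j$, then there is a centre $Z$ for which one of the following holds.
\begin{itemize}
\item[\rm(i)] $\F=\A(Z)$.
\item[\rm(ii)] $\F=\HH(Z,\G)$, where $\G\ne\emptyset$ and the members of $\G$ have at least $j+1$ common points outside $Z$.
\end{itemize}
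The bound is best possible for all $n,k,t,j$: some maximal $t$-intersecting family of size $\Theta_j$ has neither form. Moreover, $\Theta_j=\kappa_0$ if $n>k+2t(k-t)$.
\end{thm}

Thus for $n>k+2ts$ and $j\le s$ the bound is
\[
\Theta_j=\binom{n-t}s-2\binom{n-k-1}s+\binom{n-2k+t+j-2}s+2t.
\]
For large $n$ this is about $j\binom{n-t-1}{s-1}$, whereas the bounds in \cite{CLW,WL} are about $s\binom{n-t-1}{s-1}$. Taking $j=s-1$ gives an explicit list.

\begin{cor}\label{list}
Let $2\le t\le k-5$ and $n\ge2k-t+2$. Every maximal $t$-intersecting family with more than $\Theta_{s-1}$ members is one of the following, and the bound is best possible.
\begin{itemize}
\item[\rm(i)] A Frankl family.
\item[\rm(ii)] $\HH(Z,\{M-x+y:x\in Z,\ y\in C\setminus M\})$, where $Z\subseteq M\subseteq C$, $|Z|=t$, $|M|=k$ and $|C|\in\{k+1,\ldots,2k-t,n\}$.
\item[\rm(iii)] $\LL(Z,Y)$, where $|Z|=t+2$, $|Y\setminus Z|=s$ and $|Y\cap Z|\le2$.
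\end{itemize}
\end{cor}

The list in \cite{CLW,WL} consists of (ii) and the Frankl families of index $1$. Being best possible, $\Theta_{s-1}$ is smaller than the bounds of those papers wherever they apply.

The case $j=s-2\ge4$ describes the families asked for in \cite[Problem 1]{WL}, namely those at least as large as $\LL([t],[t+1,k-1])$. That problem assumes $n=\Omega(k^3)$, and we only need $n>k+\max\{2t,9\}s$. Indeed, the size of this family then exceeds $\Theta_{s-2}$ by more than $\binom{n-k+1}{s-1}-9\binom{n-k}{s-2}>0$.

\begin{remark}
The omitted cases of the structural statement are known. For $t=1$ it follows from \cite{HM,K1}, and for $n=2k-t+1$ it is the Hilton--Milner theorem applied to the complements.

The condition $j\ge4$ is necessary. If $j=3$, $s\ge3$, $t>(s-2)^2$ and $n$ is large, then $\LL([t],[t+1,t+3])$ is larger than every $\K_i$. We do not determine the correct bound for $j\le3$. For this reason our result does not recover the full list of \cite{CLW,WL} when $s\le4$.
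\end{remark}

The proof builds on three known ideas: the generating set method of \cite{AK2}, shifting only as long as a given property survives, as in \cite{FF}, and switching in biregular graphs, as in \cite{KZ,K1}. Section 2 collects basic properties and compares the sizes of the families above. Section 3 bounds the families that are close to a Frankl family, and Section 4 reduces the theorem to these bounds.

\section{Frankl families and their perturbations}
From now on $n,k,t,j$ are as in Theorem \ref{main}, and $\Theta=\Theta_j$. Put
\[
e_1=t-1,\qquad e_2=n-2k+t-1,\qquad \omega(p,q)=\binom{p+e_1}p\binom{q+e_2}q.
\]
Then $e_1,e_2\ge1$. Taking complements preserves $s$ and exchanges $e_1$ and $e_2$. Whenever an index $i$ is given, we write
\[
r=s-i,\qquad m_1=2i+1+e_1,\qquad m_2=2r+1+e_2,
\]
so that a centre $Z$ of index $i$ has $m_1$ points and its complement has $m_2$.

Let $B(C,R)$ be the family of $k$-sets $F$ with $|F\sd C|\le R$, where always $R\equiv k+|C|\pmod2$. It is non-empty if and only if $\big||C|-k\big|\le R$. We have $\A(Z)=B(Z,s)$, and $|F\cap F'|\ge t$ if and only if $|F\sd F'|\le2s$. Hence, for a maximal $t$-intersecting family $\F$,
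\begin{equation}\label{ball}
\F\subseteq B(C,R)\quad\Longrightarrow\quad B(C,2s-R)\subseteq\F.
\end{equation}

Given $Z$, its points are \emph{inner} and the other points are \emph{outer}. The \emph{type} of a set $D$ is $(|D\cap Z|,|D\setminus Z|)$. A $k$-set $F$ has \emph{level $d$} if $F\sd Z$ has type $(i+d,r+d)$. So $\A(Z)$ consists of the sets of level at most $0$. Sets $F,F'$ of levels $d,d'$ share at least $t$ points if and only if $F\sd Z$ and $F'\sd Z$ share at least $d+d'$ points.

We say that $\F$ is \emph{centred at $Z$} if $\F\subseteq\A(Z)$, or $\F\subseteq B(Z+y,s+1)$ for at least $j+1$ outer points $y$. If the largest level in $\F$ is $1$, the \emph{kernel} of $\F$ is the set of outer points lying in all members of level $1$. Such a family is centred at $Z$ exactly when its kernel has more than $j$ points. The first assertion of Theorem \ref{main} says that every $t$-intersecting family larger than $\Theta$ is centred.

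\begin{lemma}\label{geom}
Let $\F$ be centred at $Z$. Suppose that $\F\supseteq B(C,s-1)\ne\emptyset$, or that $\F\supseteq B(C+y,s-2)\ne\emptyset$ for four points $y\notin C$. Then $|Z\sd C|=1$.
\end{lemma}
\begin{proof}
We first show that $\emptyset\ne B(D,R)\subseteq B(D',s+1)$ implies $|D\sd D'|\le s+1-R$. Take $E\in B(D,R)$ farthest from $D'$. Since $e_1,e_2\ge1$, there are points $x\in E\cap D'$ and $y\notin E\cup D'$. For any such pair, $E-x+y\notin B(D,R)$, so $|E\sd D|=R$, $x\in D$ and $y\notin D$. Hence $E\sd D\subseteq E\sd D'$, and $|D\sd D'|=|E\sd D'|-R\le s+1-R$.

At least five sets $D'$ with $|D'\sd Z|=1$ satisfy $\F\subseteq B(D',s+1)$. Under the first hypothesis each has $|D'\sd C|\le2$. Under the second, each has $|D'\sd C|\le2$ unless $D'\sd C$ consists of the four given points. But $|Z\sd C|$ is odd, and if it were at least $3$, then at most three of the sets $D'$ would have $|D'\sd C|\le2$.
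\end{proof}

\begin{lemma}\label{hall}
Take types with respect to a set $C$ with $|C|=g_1+h_1+e_1$ and $n-|C|=g_2+h_2+e_2$, and write $g=(g_1,g_2)$, $h=(h_1,h_2)$. Let $P,R$ be disjoint sets of types $p\le g$ and $q\le h$. If $\D$ is a family of sets of type $g$ containing $P$ and avoiding $R$, then at least $|\D|\,\omega(h-q)/\omega(g-p)$ sets of type $h$ contain $R$ and are disjoint from some member of $\D$.
\end{lemma}
\begin{proof}
Consider the sets of type $g$ containing $P$ and avoiding $R$, and the sets of type $h$ containing $R$ and avoiding $P$. Their numbers are in the ratio $\omega(g-p):\omega(h-q)$. Disjointness defines a biregular graph with positive degrees between them, and the claim follows by counting edges.
\end{proof}

A family is \emph{shifted} if it is closed under replacing a point of a member by a smaller point outside that member. The next lemma is a form of the generating set argument of Ahlswede and Khachatrian \cite{AK2}.

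\begin{lemma}\label{ak}
Let $\F$ be a shifted maximal $t$-intersecting family which is not a Frankl family. Let $\ell$ be least such that $\F$ is invariant under the permutations of $[\ell+1,n]$. Let $\F^-$ be the (shifted) family of those members all of whose images under permutations of $[\ell,n]$ lie in $\F$. Define a graph $\Gamma$ on the traces $E\cap[\ell]$, $E\in\F\setminus\F^-$, by joining $S$ and $S'$ if $S\cup S'=[\ell]$ and $|S\cap S'|=t$. Then every vertex contains $\ell$, and the following hold.
\begin{itemize}
\item[\rm(i)] If $\F^-\subseteq B(C,R)$ and $E\in\F\setminus B(C,R)$, then $\ell\notin C$, $[\ell]\setminus C\subseteq E$ and $|E\sd C|=R+2$.
\item[\rm(ii)] Suppose that no $t$-intersecting family larger than $\F$ contains $\F^-$. Then $\Gamma$ is not bipartite, $\ell=t+2p$ with $1\le p\le s$, all vertices have size $t+p$, and $e_1/p\ge e_2/(s-p+1)$.
\end{itemize}
\end{lemma}
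\begin{proof}
By the minimality of $\ell$, the graph has a vertex. As $\F$ is shifted, its members avoiding $\ell$ lie in $\F^-$, so each vertex $S$ contains $\ell$. There is no loop, since a loop gives $S=[\ell]=[t]$ and $\F=\A([t])$. Put $L=n-\ell$ and $a=k-|S|$. The $\binom La$ sets of size $k$ with trace $S$ lie in $\F\setminus\F^-$. The $\binom L{a+1}>0$ sets of size $k$ with trace $S-\ell$ are not in $\F$; call them \emph{new}.

Suppose that $E'$ is new for $S$, that $E\in\F$, and that $|E\cap E'|<t$. For $y\in E'\setminus[\ell]$ and $x\in[\ell]\setminus E'$ we have $E'-y+x\in\F$. Comparing these sets with $E$ gives
\[
|E\cap E'|=t-1,\qquad E\cap E'\subseteq[\ell]\subseteq E\cup E'.
\]
Also $E-\ell+y\notin\F$, since it meets $E'-y+\ell$ in $t-1$ points. So the trace of $E$ is a neighbour of $S$.

For an independent set $I$, add to $\F$ the new sets for $I$, and delete the members whose traces have a neighbour in $I$. The resulting family $\F_I$ contains $\F^-$ and is $t$-intersecting. (For new sets $E',E''$, use $|E'\cap E''|\ge|E'\cap(E''-y+\ell)|$ with $y\in E''\setminus[\ell]$.) In particular, $\Gamma$ has no isolated vertex, as $\F$ is maximal.

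(i) If $[\ell]$ were a vertex, then $\ell>t$, and a neighbour $S'$ would have size $t$. Shifting $S'\cup[n-s+1,n]$ would give the members $[t-1]\cup\{t+1\}\cup[n-s+1,n]$ and $[k+1]-(t+1)$, which share only $t-1$ points. So $[\ell]\setminus E\ne\emptyset$. For each $x\in[\ell]\setminus E$ the set $E-\ell+x$ lies in $\F^-$, and is therefore closer to $C$ than $E$ is. This proves (i).

(ii) The values $a,a'$ of adjacent vertices satisfy $a+a'=L-e_2-1$. If a component is bipartite, with parts $I,I'$, then $|\F_I|,|\F_{I'}|\le|\F|$ gives
\[
|I|\tbinom L{a+1}\le|I'|\tbinom L{a'},\qquad |I'|\tbinom L{a'+1}\le|I|\tbinom La.
\]
Multiplying, we get $(a+e_2+1)(a'+e_2+1)\le(a+1)(a'+1)$, which is false. So every component contains an odd cycle. As adjacent vertices have sizes summing to $\ell+t$, we get $\ell=t+2p$, and all vertices have size $t+p$. Some $x<\ell$ is avoided by at least a fraction $p/(\ell-1)$ of the vertices, and these form an independent set $I$. Now $|\F_I|\le|\F|$ gives $\frac p{\ell-1}\cdot\frac{L+1}{a+1}\le1$ with $a=s-p$. This is the stated inequality.
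\end{proof}

We now compare the numbers $\kappa_i$. For $i<s$ put $m=m_2-2$ and
\[
\xi=1+\frac{e_1}{i+1},\quad \eta_c=1+\frac{e_2}{r-c},\quad
\alpha_i=\binom{m_1}{i+1}\binom m{r-1},\quad \beta_i=\binom{m_1}i\binom mr.
\]
If $Z'=Z+y_1+y_2$, then $\alpha_i=|\A(Z')\setminus\A(Z)|$ and $\beta_i=|\A(Z)\setminus\A(Z')|$. The ratio
\[
\theta_i=\frac{\alpha_i}{\beta_i}=\frac\xi{\eta_0}=\frac{\omega(i+1,r-1)}{\omega(i,r)}
\]
decreases with $i$. With $\pi_i=1-w_i/\beta_i$ and $\pi_i'=1-w_{i+1}/\alpha_i$, we have
\begin{equation}\label{kk}
\kappa_i-\varepsilon_i=f_i-\beta_i+\pi_i\beta_i,\qquad
\kappa_{i+1}-\varepsilon_{i+1}=f_i-\beta_i+\pi_i'\alpha_i.
\end{equation}
We also write $w_i=\omega(i,r)(2-\gamma_i)$, where $\gamma_i=\binom{e_2+b_i-1}r/\binom{e_2+r}r$, and note that
\begin{equation}\label{xi}
\omega(i+1,q)\le\xi(2\xi-1)\,\omega(i-1,q)\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{pi}
Let $0\le i<s$. Then the following hold.
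\begin{itemize}
\item[\rm(i)] $\pi_i\le\pi_i'\le2\pi_i$, and $\pi_i\ge r/m$ if $r\ge3$.
\item[\rm(ii)] $1/\pi_i'\le1+\frac{e_2}{3(r-1)}$ if $r\ge4$, and $1/\pi_i'\le1+\frac{e_2}3$ if $r=3$.
\item[\rm(iii)] If $n>k+2ts$, then $\Theta=\kappa_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $r\ge3$, and take $y_1,y_2\in V_1\cap V_2$ in Family II. Then $\pi_i$ is the proportion of $\A(Z)\setminus\A(Z')$ that lies in $\K_i$. Counting the sets which contain exactly one of two further points of $V_1\cap V_2$ gives
\[
\pi_i\ge\frac{2r(m-r)}{m(m-1)}\ge\frac rm.
\]
For all $r$ we have $\pi_i'-\pi_i=(\gamma_{i+1}-\gamma_i)\omega(i,r)/\beta_i$. If $r<j$, then $\gamma_i=\gamma_{i+1}=1$. If $r\ge j$, then
\[
0\le\gamma_{i+1}-\gamma_i=\gamma_{i+1}\frac{2r-j}{e_2+r}\le\frac{2r}{e_2+r},\qquad
\frac{\omega(i,r)}{\beta_i}\le\frac{(e_2+r)(m-r)}{m(m-1)}.
\]
Hence $0\le\pi_i'-\pi_i\le\pi_i$.

(ii) Write $h=r-1$ and $e=e_2$. In a set of $m=2h+1+e$ points, fix $(h+1)$-sets $V_1,V_2$ with $\min\{j,h+1\}$ common points. Call an $h$-set good if it meets both, and bad otherwise. Then $1-\pi_i'$ is at most the proportion of bad sets, so $1/\pi_i'-1$ is at most the ratio of bad to good sets. For $h=2$ this ratio is $\binom{e+2}2/(3e+9)\le e/3$.

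Let $h\ge3$, and put $\phi(x)=\prod_{d=1}^4(1+\frac x{e+d})$. Expanding shows that
\[
\phi(3)=\frac{(e+5)(e+6)(e+7)}{(e+1)(e+2)(e+3)}\ge1+\frac{12}e,
\]
so by convexity $\phi(x)\ge1+4x/e$ for $x\ge3$. Fix a $4$-set $Y\subseteq V_1\cap V_2$. The $h$-sets avoiding $V_1\setminus Y$ form one class. The other $h$-sets avoiding $V_2\setminus Y$ are split into classes according to their first point in $V_1\setminus V_2$; these occur only if $h\ge4$. The classes contain all bad sets, and a set in a class is bad exactly when it avoids $Y$. The size of the first class is $\phi(h)$ times its number of bad sets. For the other classes this factor is at least $\phi(h-1)$. In both cases it is at least $1+3h/e$, which proves (ii).

(iii) Here $\theta_i\le\theta_0=ts/(n-k-1)\le1/2$. By (i) and \eqref{kk}, $\kappa_i-\varepsilon_i$ is non-increasing in $i$. For $0<i<s$ we have $\varepsilon_i\le2\le\varepsilon_0$. Finally $\varepsilon_s=e_2+1$, and for $i=s-1$ we have $\pi_i'=\pi_i$ and $\pi_i\beta_i=(e_2+1)\big(\binom{m_1}i-\binom{i+e_1}i\big)\ge2\varepsilon_s$. So $\kappa_s\le\kappa_{s-1}$.
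\end{proof}

Call a centre of index $i$ \emph{large} if $f_i>\Theta$.

\begin{lemma}\label{large}
Let $f_i>\Theta$ and $r\ge4$. Then $\omega(i+2,r-4)\le\omega(i,r-1)$. If $i\ge1$, then also $\omega(i+1,r-4)<\omega(i-1,r)$.
\end{lemma}
\begin{proof}
Put $\delta=e_2/(r-1)$. From $f_i>\kappa_{i+1}$, \eqref{kk} and Lemma \ref{pi}(ii) we get $\theta_i<1+\delta/3$. As $\xi=\theta_i\eta_0$ and $\eta_0<1+\delta$,
\[
\xi(2\xi-1)<\eta_0\Big(1+\frac\delta3\Big)\Big(1+\frac{8\delta}3+\frac{2\delta^2}3\Big)\le\eta_0(1+\delta)^3\le\eta_0\eta_1\eta_2\eta_3.
\]
With \eqref{xi}, this gives the second inequality.

Since $\omega(i+2,r-4)/\omega(i,r-1)=\theta_i\theta_{i+1}\eta_0/(\eta_2\eta_3)$, it remains to exclude $\theta_i\theta_{i+1}>\eta_3$. In that case $(1+\delta/3)^2>1+\delta$, so $\delta>3$ and $\eta_0>3$; also $\theta_i>1$. Lemma \ref{pi}(ii) gives $\pi'_{i+1}\theta_i\theta_{i+1}>3\eta_3/(\eta_3+2)>2$. Moreover,
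\[
\mu:=\frac{\beta_{i+1}}{\alpha_i}\le\binom{m_1+2}{i+1}\Big/\binom{m_1}{i+1}\le1+\frac3\xi\le1+\frac1{\theta_i}.
\]
By \eqref{kk},
\[
\kappa_{i+2}-f_i>\alpha_i-\beta_i-\beta_{i+1}+\pi'_{i+1}\alpha_{i+1}\ge\alpha_i\Big(1-\frac1{\theta_i}-\mu+\frac{2\mu}{\theta_i}\Big).
\]
The last expression is linear in $\mu$, and is positive at $\mu=0$ and at $\mu=1+1/\theta_i$. This contradicts $f_i>\Theta$.
\end{proof}

\section{Upper bounds for families close to a Frankl family}
In this section $Z$ is any centre, of index $i$. For a family $\F$, let $\D_d$ be the family of sets $F\sd Z$ with $F\in\F$ of level $d$. If $\F$ is $t$-intersecting, then every member of $\D_0$ meets every member of $\D_1$.

\begin{lemma}\label{local}
Let $r\ge j$, and let $\F$ be a $t$-intersecting family with largest level $1$. Then $|\F|\le\Theta$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] The kernel has exactly $j$ points.
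\item[\rm(ii)] The kernel has at least four points, and there are $Q\in\D_1$, an inner point $u\notin Q$ and an outer point $v\notin Q$ such that every member of $\D_0$ meets $Q-x+u+v$ for every $x\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), take any $Q\in\D_1$ and let $Y=\bigcap\D_1$, of type $(a,j)$. In (ii), let $Y$ consist of four points of the kernel. Fix outer points $y_1,y_2\in Y$. Call a set of type $(i,r)$ \emph{missing} if it avoids $y_1,y_2$ and is not in $\D_0$. The number $N$ of missing sets satisfies
\begin{equation}\label{N}
N\le\beta_i,\qquad |\F|\le f_i-N+|\D_1|.
\end{equation}
Order $[n]$ with the outer points first. List $Q\setminus Y$ in this order as $x_1,x_2,\ldots$, and put $P_l=Y\cup\{x_1,\ldots,x_{l-1}\}$. We define sets $E_l$, disjoint from $P_l+x_l$, and a family $\W$ of at least $w_i$ missing sets.

In (i), choose $Q_l\in\D_1$ avoiding $x_l$, and extend $Q_l\setminus P_l$ to a set $E_l$ of the same type as $Q\setminus Y$, disjoint from $P_l+x_l$. There is room for this because $e_1,e_2\ge1$. Let $\W$ consist of the sets $H$ of type $(i,r)$ such that $H\cap Q=\emptyset$, or $H\cap(P_l\cup E_l\cup\{x_l\})=\{x_l\}$ for some $l$. These conditions exclude one another, and the number of sets satisfying each depends only on the type of $E_l$. So we may count $\W$ as if all $E_l$ were one set $E$ disjoint from $Q$. Then $\W$ consists of the sets avoiding $Q$ or $Y\cup E$, and
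\[
|\W|=2\omega(i,r)-\binom{e_1+a-1}i\binom{e_2+j-1}r\ge w_i.
\]

In (ii), let $E_l=\{x_{l+1},x_{l+2},\ldots\}\cup\{u,v\}$. Let $\W$ consist of the sets $H$ of type $(i,r)$ such that $H\cap Q=\emptyset$, or $H\cap(Q+u+v)=\{x\}$ for some $x\in Q-y_1-y_2$. With $p_1=i/(i+e_1)$, $p_2=r/(r+e_2)$ and $q_c=1-p_c$, we have
\[
|\W|=\omega(i,r)(1+A),\qquad A=(i+1)p_1q_2+(r-1)p_2q_1.
\]
Now $1-\gamma_i$ is the probability that a random $r$-subset of an $(r+e_2)$-set meets a given $(r+1-j)$-set, so $1-\gamma_i\le\min\{1,(r-3)p_2\}$. If $i=0$ or $q_2\ge1/2$, then $A\ge p_1+q_1(r-1)p_2\ge1-\gamma_i$. Otherwise $1/(r+1)\le q_2<1/2$, and $(i+1)q_1\ge1$ gives
\[
A\ge\frac{q_2}{q_1}+(r-1)p_2q_1-q_2\ge2\sqrt{(r-1)p_2q_2}-q_2\ge1.
\]
The last step holds because $4(r-1)q(1-q)-(1+q)^2$ is concave, and is non-negative at $q=1/(r+1)$ and $q=1/2$. So again $|\W|\ge w_i$. For $i=0$ we even get
\begin{equation}\label{slack}
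|\W|\ge w_0+2p_2\omega(0,r)\ge w_0+r+e_2.
\end{equation}

We now treat both cases together. For $G\in\D_1\setminus\{Q\}$, let $l$ be least with $x_l\notin G$. If $E_l\not\subseteq G$, let $z$ be the first point of $E_l\setminus G$, and put $G$ in the class $(l,z)$. A set $H$ of type $(i,r)$ which contains $x_l,z$ and is disjoint from a member of this class is missing. Its first point in $Q$ is $x_l$ and its first point in $E_l$ is $z$. So $H\notin\W$, and $H$ determines the class.

Call the class \emph{outer} if $x_l$ and $z$ are both outer. As $Y$ has at least four outer points, Lemma \ref{hall} shows that an outer class yields at least
\[
\omega(i,r-2)/\omega(i+1,r-3)=\eta_2/\xi
\]
missing sets per member. A member of $\D_1$ in no outer class has the same outer points as $Q$, or contains all outer points of $P_l\cup E_l$ for some outer $x_l$. This leaves at most $2$ possibilities for its outer part in (i), and at most $r-2$ in (ii). So the number $T$ of these members satisfies
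\begin{equation}\label{T}
T\le(r-2)\tbinom{m_1}{i+1},\qquad |\D_1|\le T+(N-|\W|)\xi/\eta_2.
\end{equation}

\case1 $\xi>\eta_2$. We have $1-\eta_0/\eta_2\ge\frac2{r(r-1)}$ and $m\ge2r\ge8$. By Lemma \ref{pi}(i),
\[
\pi_i\alpha_i\Big(1-\frac{\eta_0}{\eta_2}\Big)\ge\binom{m_1}{i+1}\frac rm\binom m3\frac2{r(r-1)}\ge\binom{m_1}{i+1}\frac{2(2r-1)}3\ge T.
\]
The bound on $|\F|$ given by \eqref{N} and \eqref{T} increases with $N$, so
\[
|\F|\le f_i-\beta_i+T+\pi_i\alpha_i\eta_0/\eta_2\le f_i-\beta_i+\pi_i'\alpha_i\le\kappa_{i+1}.
\]

\case2 $\xi\le\eta_2$ and $i=0$. Then $|\F|\le f_0-|\W|+T$. In (i), $T\le2t=\varepsilon_0$. In (ii), $T\le(r-2)t\le r+e_2$, because $t=\xi\le\eta_2$, and we use \eqref{slack}. Either way $|\F|\le\kappa_0$.

\case3 $\xi\le\eta_2$ and $i\ge1$. Consider a non-empty class $(l,z)$ which is not outer. If $x_l$ is inner, then $P_l$ has $r+1$ outer points, so $z$ is the first point of $E_l$, which is outer. If $x_l$ is outer, then $z$ is inner. In both cases exactly one of $x_l,z$ is inner, and all members of the class have the same outer part. By Lemma \ref{hall} and \eqref{xi}, the class yields at least
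\[
\frac{\omega(i-1,r-1)}{\omega(i+1,0)}\ge\frac{\omega(0,r-1)}{\eta_2(2\eta_2-1)}\ge\frac{\omega(0,r-1)}{\eta_2(1+e_2)}\ge1
\]
missing sets per member. Only $Q$, and in (i) possibly $Y\cup E_1$, belong to no class. Hence $N\ge w_i+|\D_1|-2$, and $|\F|\le\kappa_i$.
\end{proof}

If $Y$ has type $(a,b)\le(i+1,r+1)$, then the size of $\LL(Z,Y)$ is
\[
\lambda(i;a,b)=f_i-\binom{m_1-a}i\binom{m_2-b}r+\binom{m_1-a}{i+1-a}\binom{m_2-b}{r+1-b}.
\]

\begin{lemma}\label{lam}
If $0\le a\le i+1$, $0\le b\le b_i$ and $a+b\ge3$, then $\lambda(i;a,b)\le\Theta$.
\end{lemma}
\begin{proof}
Put $\omega^*=\omega(i+1-a,r+1-b)$. By Pascal's rule,
\begin{align*}
\lambda(i;a,b+1)-\lambda(i;a,b)&\text{ has the sign of }\omega(i,r-1)-\omega^*&&(r\ge1,\ b\le r),\\
\lambda(i;a+1,b)-\lambda(i;a,b)&\text{ has the sign of }\omega(i-1,r)-\omega^*&&(i\ge1,\ a\le i).
\end{align*}
If $|Y|=3$, then $\LL(Z,Y)$ is the intersection of the four families $B(Z\sd Y',s+1)$ with $Y'\subseteq Y$ of odd size. So it is unchanged when $Z$ is altered in two points of $Y$, and
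\[
\lambda(i;0,3)=\lambda(i+1;2,1),\qquad\lambda(i;1,2)=\lambda(i+1;3,0).
\]

Among all triples $(i;a,b)$ as in the statement, choose one with $\lambda$ largest and, subject to this, with $a+b$ largest. Suppose that $\lambda>\Theta$. Then the triple is none of $(i;i+1,r+1)$, $(0;0,s+1)$ and $(s;s+1,0)$, for which $\lambda\le\kappa_i$. By Lemma \ref{local}(i), we do not have $b=j\le r$. So raising $a$ by one when $a\le i$, or $b$ by one when $b\le r$, is allowed and strictly decreases $\lambda$.

We assume $b\ge2$. The case $a\ge2$ follows by exchanging $(i,a,e_1)$ and $(r,b,e_2)$ below; the triples used remain allowed because $j\ge4$.

\case1 $a\ge1$. The first sign rule forces $b=r+1$. Then $a\le i$ and $\omega(i-1,r)<\omega(i+1-a,0)$, so $a=1$. It follows that $\lambda(i;0,b)>\lambda(i;1,b)$, so $b=2$ and $i=s-1$. Thus $\lambda=\lambda(s;3,0)$ and $\omega(s-2,1)<\omega(s-1,0)$. If $s=2$, then $\lambda=\kappa_s$. If $s\ge3$, then $\lambda(s;4,0)>\lambda$. Both are impossible.

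\case2 $a=0$ and $b\le r$. Then $\omega(i,r-1)<\omega(i+1,r+1-b)$. It follows that $\lambda(i;0,b-1)>\lambda$, so $b=3$. Now $\lambda=\lambda(i+1;2,1)<\lambda(i+1;2,2)$, a contradiction.

\case3 $a=0$ and $b=r+1$. Then $r\ge2$, $i\ge1$ and $\omega(i-1,r)<\omega(i+1,0)$. By \eqref{xi}, $\xi(2\xi-1)>\omega(0,r)\ge\eta_0(2\eta_0-1)$, so $\xi>\eta_0$. Therefore
\begin{align*}
\lambda(i+1;2,r)-\lambda&=\tbinom{m_1}i\Big[(\xi-\eta_0)\Big(\tbinom m{r-1}-\omega(0,r-1)\Big)+1-\xi\Big]\ge-\frac{e_2}r\tbinom{m_1}i,\\
\lambda(i+1;3,r)-\lambda(i+1;2,r)&=\tbinom{m_1-1}i\big(\omega(0,r-1)-1\big)\ge\frac{e_2}2\tbinom{m_1}i.
\end{align*}
So $\lambda(i+1;3,r)\ge\lambda$, contrary to our choice.
\end{proof}

The next proof uses two classical results. The Hilton--Milner theorem \cite{HM} says that, for $N>2h\ge4$, an intersecting family of $h$-subsets of an $N$-set with no common point has at most $\binom{N-1}{h-1}-\binom{N-h-1}{h-1}+1$ members. The Kruskal--Katona theorem \cite{Ka,Kr}, in Hilton's form, says that two cross-intersecting uniform families remain cross-intersecting when each is replaced by the lexicographically first family of the same size and uniformity.

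\begin{lemma}\label{prod}
Let $\F$ be a $t$-intersecting family with largest level $1$. Let $Y$ be a set of $b$ outer points, $1\le b\le j$, and let $\U\subseteq\binom Z{i+1}$. Suppose that $\D_1$ consists of all sets $D\supseteq Y$ of type $(i+1,r+1)$ with $D\cap Z\in\U$. If $b\le2$, suppose also that $\F$ lies in no Frankl family. Then $|\F|\le\Theta$.
\end{lemma}
\begin{proof}
Let $\U'$ be the family of $i$-subsets of $Z$ meeting all members of $\U$. A member of $\D_0$ avoiding $Y$ has its inner part in $\U'$, so
\[
|\F|\le\Phi:=f_i+|\U|\binom{m_2-b}{r+1-b}-\Big(\binom{m_1}i-|\U'|\Big)\binom{m_2-b}r.
\]
We bound $\Phi$ by values of $\lambda$ covered by Lemma \ref{lam}.

Let $Y=\{y\}$. Any two members of $\D_1$ share two points, and their outer parts can be chosen to share only $y$. So $\U\cup\{U+y:U\in\U'\}$ is an intersecting family of $(i+1)$-subsets of $Z+y$. It has no common point $x$, as otherwise $\F\subseteq\A(Z+y-x)$. Hence $i\ge1$, and the Hilton--Milner theorem gives $\Phi\le\lambda(i;i+1,1)$.

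Let $b\ge2$. To bound $\Phi$ we may replace $\U,\U'$ by lexicographically first families on $[m_1]$. Then, for some $0\le a\le i$, the family $\U$ consists of all sets containing $[a+1]$ and a fraction $\sigma$ of the other sets containing $[a]$. All members of $\U'$ meet $[a+1]$. By biregularity, as in Lemma \ref{hall}, $\U'$ contains at most a fraction $1-\sigma$ of the $i$-sets with least point $a+1$. So
\[
\Phi\le\sigma\lambda(i;a,b)+(1-\sigma)\lambda(i;a+1,b).
\]
This suffices unless $(a,b)=(0,2)$. In that case all members of $\U'$ contain $1$, and $\U'\ne\emptyset$ because $\F\not\subseteq\A(Z\cup Y)$. When $\U'$ consists of all sets containing $[c]$ and $\U$ of all sets meeting $[c]$, we have $\Phi=\lambda(i+1;c+2,0)$. So the same argument with $\U$ and $\U'$ exchanged gives $\Phi\le\max_{1\le c\le i}\lambda(i+1;c+2,0)$.
\end{proof}

\begin{cor}\label{step}
Let $\F$ be $t$-intersecting with $|\F|>\Theta$. If $\F\subseteq B(Z+y,s+1)$ for $j$ outer points $y$, then $\F$ is centred at $Z$.
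\end{cor}
\begin{proof}
Otherwise $\F$ has largest level $1$ and a kernel of exactly $j$ points. Apply Lemma \ref{local}(i) if $j\le r$, and Lemma \ref{prod} if $j=r+1$.
\end{proof}

\section{The proof of Theorem \ref{main}}
We show that every $t$-intersecting family with more than $\Theta$ members is centred at a large centre. Suppose that this fails.

\begin{ass}\label{A}
The family $\F$ is $t$-intersecting, has more than $\Theta$ members, and is centred at no large centre. Subject to this, $|\F|$ is largest, and then the sum of the squares of the degrees of the points is largest.
\end{ass}

Such a family is maximal and lies in no Frankl family. The shift $S_{uv}$ replaces each member $F$ with $v\in F$, $u\notin F$ and $F-v+u\notin\F$ by $F-v+u$. It preserves size and the $t$-intersecting property \cite{EKR}. We say that $u$ \emph{dominates} $v$ if $S_{uv}\F=\F$, and that $u,v$ are \emph{comparable} if one dominates the other. If they are comparable and the degree of $u$ is at least that of $v$, then $u$ dominates $v$.

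\begin{lemma}\label{shifted}
Under Assumption \ref{A}, any two points are comparable.
\end{lemma}
\begin{proof}
If $u,v$ are not comparable, then $S_{uv}$ strictly increases the sum of the squares of the degrees. So $\F'=S_{uv}\F$ is centred at a large centre $Z$. Call $(u,v,Z)$ an \emph{obstruction}. Replacing $u$ by $v$ can increase the distance to a set $C$ only if $u\in C$ and $v\notin C$. So for all other $C$,
\begin{equation}\label{back}
\F'\subseteq B(C,R)\quad\Longrightarrow\quad\F\subseteq B(C,R).
\end{equation}
It follows that $u\in Z$ and $v\notin Z$. Indeed, otherwise \eqref{back} applies to $Z$ and to each $Z+y$ with $y\ne u$, and $\F$ is centred at $Z$ by Corollary \ref{step}.

Suppose that an obstruction exists. Fix one, with index $0<i<s$ if possible. We claim that the points outside $Z+v$ are pairwise comparable if $i<s$, and that the points of $Z-u$ are pairwise comparable if $i>0$.

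Let $(u',v',Z')$ be an obstruction violating this claim, and let $C\in\{Z+v,Z-u\}$ satisfy $t<|C|<t+2s$. If $\F'\subseteq\A(Z)$, then \eqref{back} and \eqref{ball} give $\F\supseteq B(C,s-1)\ne\emptyset$. Otherwise $r\ge4$, and they give $\F\supseteq B(C+y,s-2)\ne\emptyset$ for four points $y\notin Z+v$. As $C$ contains both or neither of $u',v'$, the same holds for $S_{u'v'}\F$, possibly with $u'$ in place of $v'$ among the four points. By Lemma \ref{geom}, $|Z'\sd C|=1$.

If $0<i<s$, this holds for both choices of $C$. So $Z'\in\{Z,Z-u+v\}$, contradicting $u'\in Z'$ and $v'\notin Z'$. If $i=0$, then $Z'=Z+v+u'$, and if $i=s$, then $Z'=Z-u-v'$. These centres have index $1$ and $s-1$, contrary to our choice. The claim follows.

If $\F'\not\subseteq\A(Z)$, let $Y$ be the kernel of $\F'$; otherwise let $Y=[n]\setminus Z$. Call a $k$-set \emph{forbidden} if it has level $1$, contains $v$, avoids $u$ and does not contain $Y$. No forbidden set lies in $\F'$. Order $Z-u$ and $[n]\setminus(Z+v)$ by non-increasing degree in $\F$. Dominations between these points hold in $\F'$ too, so $Y-v$ is an initial segment of the second order.

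Let $E_0$ consist of $v$, the first $t+i-1$ points of $Z-u$, and the first $r$ points outside $Z+v$ other than the last point of $Y-v$. It is forbidden. By the claim, every forbidden set can be turned into $E_0$ by repeatedly replacing a point by a dominating point on the same side. Let $\tau$ be the transposition of $u$ and $v$. If $\F$ and $\tau\F$ both contained forbidden sets, then both would contain $E_0$, and so would $\F'$. Since $S_{uv}\tau\F=\F'$, we may assume that $\F$ contains no forbidden set.

Each $E\in\F\setminus\F'$ contains $v$, avoids $u$, and has level one more than $\tau E\in\F'$. As $\F$ is not centred at $Z$, some such $E$ has level $2$. Put $Q=\tau E\sd Z$. Then $Y\subseteq Q$, $r\ge j$ and $E\sd Z=Q+u+v$. Suppose that $F\in\F'$ has level $0$, and that $F\sd Z$ avoids $Q-x+u+v$ for some $x\in Q$. Then $F\notin\F$, as $|F\cap E|<t$, and $\tau F\notin\F$, as $\tau F$ is forbidden. This is impossible. So Lemma \ref{local}(ii) gives $|\F|=|\F'|\le\Theta$, a contradiction.
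\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\F$ be as in Assumption \ref{A}. By Lemma \ref{shifted}, we may relabel the points so that $\F$ is shifted.

If a shifted family lies in $B(C,R)$, it also does so after a point of $C$ is replaced by a smaller point. Hence a shifted family centred at a centre of index $i$ is centred at $Z=[t+2i]$. More precisely, writing $y_c=t+2i+c$, it lies in $\A(Z)$, or in $B(Z+y_c,s+1)$ for all $1\le c\le j+1$. Let $\ell$, $\F^-$ and $\Gamma$ be as in Lemma \ref{ak}.

\case1 Some $t$-intersecting family larger than $\F$ contains $\F^-$.

By Assumption \ref{A}, $\F^-$ is centred at a large centre $Z=[t+2i]$. Suppose first that $\F^-\subseteq\A(Z)$. By Lemma \ref{ak}(i), the members of $\F\setminus\A(Z)$ have level $1$ and contain $Y=[\ell]\setminus Z\ne\emptyset$. Here $|Y|\le j$, because $\F$ is not centred at $Z$. As $\F$ is invariant under the permutations of $[\ell+1,n]$, Lemma \ref{prod} gives $|\F|\le\Theta$, a contradiction.

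So $\F^-$ has a kernel containing $y_1,\ldots,y_{j+1}$, and $r\ge j$. We have $\ell>y_{j+1}$, since otherwise the symmetry of $\F^-$ would put all $m_2>r+1$ outer points into its kernel. By Lemma \ref{ak}(i), for $C=Z+y_c$ with $c\le j+1$, every $E\in\F\setminus B(C,s+1)$ satisfies
\begin{equation}\label{far}
|E\sd C|=s+3,\qquad [\ell]\setminus C\subseteq E.
\end{equation}
There is such an $E$ for $c=j+1$, as $\F$ is shifted and not centred at $Z$. If it contains $y_{j+1}$, shift this point into $Z$. We obtain a member of level $1$ that contains $y_1,\ldots,y_j$ and avoids $y_{j+1}$. This member and the members obtained from it by shifting a later point to $y_{j+1}$ form a subfamily $\mathcal E\subseteq\F$ with kernel $\{y_1,\ldots,y_j\}$.

For $C=Z+y_1,\ldots,Z+y_j$ in turn, delete the members outside $B(C,s+1)$ and add all of $B(C,s-1)$. The family stays $t$-intersecting. The added sets lie in $\A(Z)$ and are never deleted, so each deleted set $E$ satisfies \eqref{far}. With respect to $C$, the sets $E\sd C$ have type $(i+2,r+1)$ and share at least five outer points. If $H$ has type $(i,r-1)$ and is disjoint from one of them, then $H\sd C$ lies in $B(C,s-1)$ and was not yet in the family. By Lemmas \ref{hall} and \ref{large}, the size does not decrease. The final family lies in $B(Z+y_c,s+1)$ for $c\le j$ and contains $\mathcal E$. This contradicts Corollary \ref{step}.

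\case2 No $t$-intersecting family larger than $\F$ contains $\F^-$.

Now the conclusions of Lemma \ref{ak}(ii) hold. We first note the following.
\begin{itemize}
\item[$(*)$] If $Z=[t+2i]$, $\ell>|Z|$ and $\F\subseteq B(Z,s+2)$, then every point of $Z$ lies in some member of level $1$.
\end{itemize}
Indeed, adjacent vertices of $\Gamma$ share $\ell$, so they share at most $t-1$ points of $Z$. Thus they omit disjoint subsets of $Z$ of total size at least $2i+1$, each of size at most $i+1$. If all members of level $1$ omitted a common point of $Z$, these sizes would be $i$ and $i+1$, and $\Gamma$ would be bipartite.

Apply Lemma \ref{ak} to the family of complements, with the order of $[n]$ reversed. Let $z$ be greatest such that $\F$ is invariant under the permutations of $[z-1]$. Let $\F^+$ be the shifted family of those members all of whose images under permutations of $[z]$ lie in $\F$. Part (i) says that if $\F^+\subseteq B(C,R)$ and $E\in\F\setminus B(C,R)$, then
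\begin{equation}\label{dual}
z\in C,\qquad E\cap C\subseteq[z-1],\qquad |E\sd C|=R+2.
\end{equation}

Suppose that no $t$-intersecting family larger than $\F$ contains $\F^+$. Part (ii) gives $z-1=t+2q$ with $0\le q<s$ and $e_2/(s-q)\ge e_1/(q+1)$. Together with $e_1/p\ge e_2/(s-p+1)$, this forces $p\le q+1$. So $\F$ is invariant under the permutations of $[\ell-2]$. Some end of an edge of $\Gamma$ contains $\ell-1$ and $\ell$, and has size $t+p$. Hence $\F$ contains all $k$-sets with trace $[p+1,\ell]$. By shifting, $\F\supseteq\A([\ell])$, so $\F$ is a Frankl family, a contradiction. Therefore $\F^+$ is centred at a large centre $Z=[x]$, where $x=t+2i$.

Suppose that $\F^+\subseteq\A(Z)$. By \eqref{dual}, the members of $\F\setminus\A(Z)$ have level $1$ and avoid $X=[z,x]\ne\emptyset$. By $(*)$, $\ell\le x$. So by symmetry $\F$ contains all sets of level $1$ avoiding $X$, and $\F=\LL(Z,X)$. This family is not $t$-intersecting if $|X|=1$, equals $\A(Z\setminus X)$ if $|X|=2$, and has at most $\Theta$ members if $|X|\ge3$, by Lemma \ref{lam}. Each is a contradiction.

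So $\F^+$ has a kernel containing $y_1,\ldots,y_{j+1}$, and $r\ge j$. By Corollary \ref{step} and shiftedness, $\F$ lies in neither $B(Z+y_j,s+1)$ nor $B(Z+y_{j+1},s+1)$. Hence $z\le x$, by \eqref{dual}. Again by \eqref{dual}, for $c\le j+1$ every member of $\F$ outside $B(Z+y_c,s+1)$ avoids $x$ and $y_c$ and has level $1$. Thus $\F\subseteq B(Z,s+2)$, and the members of level $1$ containing $x$ contain $y_1,\ldots,y_{j+1}$. Also $\ell>x$, since otherwise $\F^+$ would be invariant under all permutations of the outer points. By $(*)$, some $G\in\F$ of level $1$ contains $x$.

Let $i=0$. Any two members of level $1$ share at least two outer points. Otherwise they would omit the same point of $Z$ and share exactly one outer point, and shifting this point into $Z$ in one of them would leave only $t-1$ common points. The outer part of a member of level $1$ also meets every member of $\F\cap\A(Z)$. By maximality, $\F$ is invariant under the permutations of $Z$. This contradicts $z\le x$.

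Let $i\ge1$, and put
\[
C=[x-1],\qquad \F'=(\F\cap B(C,s+1))\cup B(C,s-1).
\]
The family $\F'$ is shifted and $t$-intersecting. The deleted sets $E$ are the members of level $1$ containing $x$, and $G$ is one of them. With respect to $C$, the sets $E\sd C$ have type $(i+1,r+2)$ and share at least six outer points. Lemma \ref{hall} with $h=(i-1,r)$ and Lemma \ref{large} give $|\F'|>|\F|$. So $\F'$ is centred at an initial segment, which is $[x]$ or $[x-2]$ by Lemma \ref{geom}.

It is not centred at $[x]$, because the members of $\F$ outside $B(Z+y_{j+1},s+1)$ lie in $\F'$. To exclude $[x-2]$, replace $x$ in $G$ by the largest point of $Z\setminus G$. The resulting member of $\F'$ has level $1$, contains $x-1$ and avoids $x$. So it lies outside $B([x-2]+x,s+1)$, and $\F'$ is not centred at $[x-2]$. This contradiction completes Case 2.

\medskip
Thus every $t$-intersecting family $\F$ with $|\F|>\Theta$ is centred at some $Z$. It then lies in the $t$-intersecting family $\HH(Z,\F\setminus\A(Z))$, with equality if $\F$ is maximal. This proves the first assertion.

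For sharpness, consider $\K_i=\HH(Z,\G)$. It contains $B(Z\sd\{y\},s-1)$ for each point $y$ common to all $G\sd Z$, $G\in\G$. These families are non-empty for at least three such $y$: use the outer ones if $i=0$, the inner ones if $i=s$, and both kinds otherwise. If $\K_i$ is centred at $Z'$, then Lemma \ref{geom} gives $|Z'\sd Z\sd\{y\}|=1$ for three points $y$, so $Z'=Z$. But the kernel of $\K_i$ has at most $j$ points. Hence no $\K_i$ is centred, and one of size $\Theta$ is maximal by the first assertion. The last assertion is Lemma \ref{pi}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Apply Theorem \ref{main} with $j=s-1$. If $\F$ is not a Frankl family, then $\F=\HH(Z,\G)$, where the members of $\G$ contain a common set $Y$ of $s$ outer points. So $i\le1$.

If $i=0$, put $M=Z\cup Y$ and $C=M\cup\bigcup\G$. The members of $\G$ have the form $M-x+y$ with $x\in Z$ and $y\in C\setminus M$, and by maximality all these sets occur. A member of $\F\cap\A(Z)$ avoiding $Y$ contains $C\setminus M$. If $|C\setminus M|>s$, there is no such member, and maximality gives $C=[n]$.

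If $i=1$, let $X$ be the intersection of the pairs $Z\setminus G$, $G\in\G$. A member of level $0$ avoiding $Y$ omits one point of $Z$, and this point lies in $X$. So $\F=\LL(Z,X\cup Y)$ by maximality.

All families in the list are centred, so the bound is best possible by Theorem \ref{main}.
\end{proof}

\end{document}
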